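\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Circ}{\mathrm{Circ}(\A)}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The Cohomology of Toric Hyperk\"ahler Varieties\\ by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Building on an approach of Proudfoot \cite{P1}, we give an elementary
proof of the theorem of Hausel and Sturmfels \cite{HS} which computes the
common cohomology ring of a toric hyperk\"ahler variety, its Lawrence toric
variety and its core. One explicit homotopy retracts both varieties onto the
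core. A real-linear substitution turns the moment map equation of the
Lawrence toric variety into a system of linear equations. The ring is then
found by deletion and contraction. The same argument gives rational
coefficients in general and integer coefficients in the unimodular case.
\end{abstract}

\section{Introduction}

The hyperk\"ahler quotients of $\mathbb{H}^n$ by tori form a class of
non-compact spaces whose topology is controlled by matroids. Bielawski and
Dancer \cite{BD} introduced them, retracted them onto a compact {\em core},
and found their Betti numbers. Konno \cite{Ko1} computed the cohomology ring
in the smooth case. Hausel and Sturmfels \cite{HS} covered orbifolds as well,
by embedding the quotient in a {\em Lawrence toric variety}. Their proof
develops the theory of semi-projective toric varieties, including their fans,
Bialynicki-Birula decompositions and cohomology rings, and then applies it to
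triangulations of Lawrence polytopes. The purpose of this paper is a direct
proof of their main result, \cite[Theorem 1.1]{HS}. The notation is explained
in Section~\ref{quotients}.

\begin{theorem}[Hausel--Sturmfels]\label{main}
Suppose that $A:\Z^n\to\Z^d$ is surjective and that $\theta\in\Z^d$ is
generic. Then there are isomorphisms of graded $\Q$-algebras between
\begin{enumerate}
\item $H^*(Y;\Q)$, where $Y=Y(A,\theta)$ is the toric hyperk\"ahler variety,
\item $H^*(X;\Q)$, where $X=X(A^\pm,\theta)$ is the Lawrence toric variety,
\item $H^*(C;\Q)$, where the core $C=C(A^\pm,\theta)$ is the fiber over the
origin of the affinization map of $X$, and equally of that of $Y$,
\item $\Q[x_1,\dots,x_n]/(M^*(\A)+\Circ)$, where each $x_i$ has degree two.
\end{enumerate}
For unimodular $A$, the varieties $X$ and $Y$ are smooth and the isomorphisms
hold over $\Z$.
\end{theorem}

The proof has three independent steps. In Section~\ref{retraction} we retract
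$X$ and $Y$ onto $C$ by shrinking the absolute values of the coordinates. In
Section~\ref{linear} we substitute $u=z+\bar w$ and $v=z-\bar w$ in the real
moment map equation of $X$. It becomes linear in $v$, and it is solvable
exactly when $u$ lies in an open set $V\subseteq\C^n$ that does not depend on
$\theta$. In Section~\ref{deletion} we compute the equivariant cohomology of
$V$ by asking whether one coordinate is zero or not.

The second step is already visible for $A=(1,\dots,1)$ and $\theta\neq0$.
Here $X$ is the quotient of the real quadric $\|z\|^2-\|w\|^2=2\theta$ by the
circle. In the new coordinates the quadric is
$\operatorname{Re}\sum\bar u_iv_i=2\theta$. This equation has no solution $v$
if $u=0$, and a real hyperplane of solutions otherwise. So $X$ is homotopy
equivalent to $(\C^n\setminus0)/U(1)$, and hence to $\mathbb{P}^{n-1}$.

The closest earlier argument, and the shortest that we know, is due to
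Proudfoot \cite[Theorem 3.2.2]{P1}. It computes the cohomology of $Y$,
equivariant for the residual torus, with complex coefficients. He first
replaces $Y$ by the quotient at a generic complex level. This uses the theorem
that all generic hyperk\"ahler quotients are diffeomorphic
\cite[Lemma 2.1]{HP}, which needs care because the moment map is not proper.
The complex level set is an affine bundle over $V$, by an argument of
Crawley-Boevey \cite{CB} adapted in \cite{PW,P2}. Two theorems of Buchstaber
and Panov \cite{BP} on moment-angle complexes then give the equivariant ring.
To reach Theorem~\ref{main} from there, one also needs equivariant formality
and the retraction theorems of \cite{BD} and \cite{HS}.

We take from that argument the idea of an affine bundle over $V$. Our
observation is that the real level set defining $X$ is such a bundle already,
so the level never has to move. The other two steps take the place of the
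retraction theorems, the moment-angle complexes and equivariant formality.
Besides the standard description of torus quotients recalled in
Section~\ref{quotients}, we use only three textbook properties of equivariant
cohomology, stated in Section~\ref{deletion}. The induction also yields
\cite[Corollary 1.2]{HS}, without the Cohen--Macaulay property of matroid
complexes.

\begin{corollary}\label{betti}
For each $i$, the number $b_{2i}(Y)$ is the $i$-th $h$-number of the rank
$n-d$ matroid dual to the matroid of columns of $A$.
\end{corollary}

In Section~\ref{example} we follow the proof through for an ALE surface.

\section{Lawrence toric and toric hyperk\"ahler varieties}\label{quotients}

This section fixes the definitions, writes our three spaces as quotients by a
compact torus, and checks smoothness. All of it is standard.

Let $\A=(a_1,\dots,a_n)$ be the columns of $A$. We call a subset of
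$[n]=\{1,\dots,n\}$ {\em spanning}, {\em independent} or a {\em basis} if the
corresponding columns have that property in $\R^d$. A {\em cocircuit} is a
minimal set whose complement is not spanning. The vector $\theta$ is
{\em generic} if it is not in the linear span of any non-spanning set of
columns. The matrix $A$ is {\em unimodular} if its non-zero $d\times d$-minors
agree up to sign. As $A$ is surjective, this means that every basis is a
lattice basis of $\Z^d$. For $D\subseteq[n]$ put $x^D=\prod_{i\in D}x_i$. The
ideals in Theorem~\ref{main} are
\[
M^*(\A)=\langle\,x^D: D\text{ a cocircuit}\,\rangle,\qquad
\Circ=\Bigl\langle\,\sum_i\lambda_ix_i:\lambda\in\Z^n,\ A\lambda=0\,\Bigr\rangle .
\]

Write $p=(p_1,\dots,p_{2n})=(z,w)$ for the coordinates on $\C^{2n}$, and
$\alpha_1,\dots,\alpha_{2n}$ for the columns of $A^\pm=[A,-A]$. The torus
$T_\C=(\C^*)^d$ and its compact subgroup $T=U(1)^d$ act on $p_j$ with weight
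$\alpha_j$. This grades $S=\C[z,w]$ by $\Z^d$. The real and complex moment
maps are
\[
\mu_\R(p)=\frac12\sum_j|p_j|^2\alpha_j=\frac12\sum_i(|z_i|^2-|w_i|^2)\,a_i,
\qquad \mu_\C(p)=\sum_iz_iw_i\,a_i .
\]
The {\em Lawrence toric variety} is
$X=\operatorname{Proj}\bigoplus_{\ell\geq0}S_{\ell\theta}$, and the
{\em toric hyperk\"ahler variety} $Y\subseteq X$ is cut out by $\mu_\C=0$. The
affinization maps are the natural map $X\to\operatorname{Spec}S_0$ and its
restriction to $Y$. Thus the {\em core} $C\subseteq X$ is the common zero set
of the non-constant invariant monomials. The products $z_iw_i$ are among these
monomials. Hence $C\subseteq Y$, and the two affinization maps have the same
fiber over the origin.

Consider the closed $T$-invariant sets
\begin{align*}
Z&=\mu_\R^{-1}(\theta),\qquad\qquad Z_Y=Z\cap\mu_\C^{-1}(0),\\
Z_C&=\{\,p\in Z:\ p^m=0\text{ for all }m\in\N^{2n}\setminus0
\text{ with }A^\pm m=0\,\}.
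\end{align*}
The theorem of Kempf and Ness (\cite{KN}; see also \cite[\S6]{Ki}) says that
the natural map $Z/T\to X$ is a homeomorphism in the classical topology.
Consequently
\begin{equation}\label{KN}
X=Z/T,\qquad Y=Z_Y/T,\qquad C=Z_C/T .
\end{equation}
The first two are the K\"ahler quotient $\C^{2n}/\!/_\theta\,T$ and the
hyperk\"ahler quotient $\mathbb{H}^n/\!/\!/\!/_{(\theta,0)}\,T$.

We recall why this holds in our situation. The semistable set $U\supseteq Z$
consists of the points $p$ for which $\theta$ lies in the cone spanned by
$\{\alpha_j:p_j\neq0\}$. By genericity $\theta$ then lies in the interior of
that cone in $\R^d$. So every point of $U$ is stable, and $X=U/T_\C$. For the
same reason, if $p\in U$ then the function
\[
\xi\ \mapsto\ \frac14\sum_j|p_j|^2e^{2\langle\alpha_j,\xi\rangle}
-\langle\theta,\xi\rangle
\]
on $\R^d$ has positive definite Hessian and tends to infinity with $\|\xi\|$.
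Its gradient is $\mu_\R(e^\xi p)-\theta$. Hence $e^\xi p\in Z$ for exactly one
$\xi$, which depends smoothly on $p$, and so $U/T_\C=Z/T$.

\begin{proposition}\label{smooth}
If $A$ is unimodular then $X$ and $Y$ are smooth.
\end{proposition}

\begin{proof}
Let $p\in U$. Write $\theta$ as a positive combination of linearly independent
vectors $\alpha_j$ with $p_j\neq0$. By genericity these are vectors $\pm a_i$,
where $i$ runs over a basis $I$. The substitution
$(z_i,w_i,a_i)\mapsto(w_i,-z_i,-a_i)$ changes neither $X$ nor $Y$, so we may
take all signs to be positive. Then the conditions $z_i\neq0$, $i\in I$,
define an invariant open subset of $\C^{2n}$ which contains $p$ and lies in
$U$. Since $I$ gives a lattice basis, a unique element of $T_\C$ scales these
$z_i$ to $1$. We obtain a chart $\C^{2n-d}$ of $X$. In this chart $Y$ has the
equations $\sum_{i\in I}w_ia_i=-\sum_{i\notin I}z_iw_ia_i$, so it is the graph
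of a polynomial map $\C^{2n-2d}\to\C^d$.
\end{proof}

\section{The core as a deformation retract}\label{retraction}

In this section we move every point of $Z$ into $Z_C$, making the invariant
monomials vanish one after another.

\begin{theorem}\label{retract}
There is a strong deformation retraction of $X$ onto $C$ which maps $Y$ into
itself at all times. In particular, the inclusions $C\subseteq Y\subseteq X$
are homotopy equivalences.
\end{theorem}

\begin{proof}
All our homotopies shrink absolute values and keep arguments. Suppose that
$\rho_1,\dots,\rho_{2n}$ are continuous functions of $|p_1|,\dots,|p_{2n}|$ and
$s\in[0,1]$, with $0\leq\rho_j\leq|p_j|^2$ throughout and $\rho_j=|p_j|^2$ at
$s=0$. Put $p_j(s)=\sqrt{\rho_j}\,p_j/|p_j|$ if $p_j\neq0$, and $p_j(s)=0$
otherwise. The bound $|p_j(s)|\leq|p_j|$ gives continuity where $p_j=0$. So
prescribing $|p_j(s)|^2=\rho_j$ defines a $T$-equivariant homotopy which starts
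at the identity, and under which zero coordinates stay zero.

We first treat all the products $z_iw_i$ at once. Let $r_i=|z_i|^2-|w_i|^2$.
The function $N_i(s)=\sqrt{r_i^2+4(1-s)^2|z_iw_i|^2}$ decreases from
$|z_i|^2+|w_i|^2$ to $|r_i|$, so we may prescribe
\begin{equation}\label{first}
|z_i(s)|^2=\frac{N_i(s)+r_i}{2},\qquad |w_i(s)|^2=\frac{N_i(s)-r_i}{2}.
\end{equation}
Then $|z_i(s)|^2-|w_i(s)|^2=r_i$ and $z_i(s)w_i(s)=(1-s)z_iw_i$. Thus $\mu_\R$
is unchanged and $\mu_\C$ is multiplied by $1-s$, so that $Z$ and $Z_Y$ are
preserved. This homotopy ends in the set
\[
Z_0=\{\,p\in Z:\ z_iw_i=0\text{ for all }i\,\},
\qquad Z_C\subseteq Z_0\subseteq Z_Y,
\]
and it fixes $Z_0$ pointwise.

Next let $m\in\N^{2n}\setminus0$ satisfy $A^\pm m=0$, and prescribe
\begin{equation}\label{second}
|p_j(s)|^2=|p_j|^2-s\,c(p)\,m_j,\qquad\text{where}\quad
c(p)=\min_{l:\,m_l>0}\frac{|p_l|^2}{m_l}.
\end{equation}
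This leaves $\mu_\R$ unchanged because $A^\pm m=0$. It fixes every point with
$p^m=0$, since $c(p)=0$ there. At $s=1$ a coordinate attaining the minimum is
zero, so the monomial $p^m$ vanishes.

The zero set of a monomial depends only on its support, so finitely many
vectors $m$ suffice to define $Z_C$. Run (\ref{first}), and then run
(\ref{second}) for each of these $m$ in turn. Since zero coordinates stay
zero, a monomial that has been made to vanish keeps vanishing. Hence each
point stays in $Z_0\subseteq Z_Y$ after the first stage, and it ends in $Z_C$.
Points of $Z_C$ never move. Now divide by $T$ and use (\ref{KN}).
\end{proof}

\begin{remark}
That $Y$ retracts onto $C$ is \cite[Theorem 6.5]{BD}, and the first stage
(\ref{first}), which retracts onto the extended core $Z_0/T$, is essentially
the one used there. For $X$ see \cite[\S3]{HS}. Formula (\ref{second}) is what
lets us avoid polyhedral complexes and Morse theory.
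\end{remark}

\section{The level set as an affine bundle}\label{linear}

We now eliminate $\theta$. Let $T$ act on $\C^n$ with weights $a_1,\dots,a_n$.
Write $\supp(u)=\{i:u_i\neq0\}$, and consider the invariant open set
\[
V=\{\,u\in\C^n:\ \supp(u)\text{ is spanning}\,\}.
\]

\begin{theorem}\label{bundle}
The formula $(z,w)\mapsto z+\bar w$ defines a $T$-equivariant homotopy
equivalence $Z\to V$. Hence $X$ is homotopy equivalent to $V/T$.
\end{theorem}

\begin{proof}
We use the real-linear coordinates $u=z+\bar w$ and $v=z-\bar w$ on $\C^{2n}$.
The compact torus $T$ acts on $\bar w_i$ with weight $a_i$, so it acts on both
$u_i$ and $v_i$ with weight $a_i$. Since
$\operatorname{Re}(\bar u_iv_i)=|z_i|^2-|w_i|^2$, the equation of $Z$ becomes
\begin{equation}\label{lin}
\sum_{i=1}^n\operatorname{Re}(\bar u_iv_i)\,a_i=2\theta .
\end{equation}
For fixed $u$ the left hand side is a real-linear function of $v$, whose image
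is the span of $\{a_i:u_i\neq0\}$. As $\theta$ is generic, (\ref{lin}) is
solvable if and only if $u\in V$, and then the solutions form an affine space.

For $u\in V$ the matrix $Q(u)=\sum_i|u_i|^2a_ia_i^{\top}$ is positive definite.
Define
\[
\sigma(u)_i=\langle a_i,\,2Q(u)^{-1}\theta\rangle\,u_i .
\]
At $v=\sigma(u)$ the left hand side of (\ref{lin}) equals
$Q(u)\cdot2Q(u)^{-1}\theta=2\theta$. So $u\mapsto(u,\sigma(u))$ is a continuous
equivariant section of $Z\to V$. The equivariant homotopy
$(u,\,(1-s)v+s\,\sigma(u))$ retracts $Z$ onto the image of this section.
\end{proof}

\begin{remark}
1. Up to scaling and conjugation, the substitution is a hyperk\"ahler rotation.
It exhibits $\mu_\R$ as the real part of a moment map which is holomorphic for
another complex structure. This is why the linear algebra of \cite{CB,PW,P2}
applies to it.

2. Translating each fiber by $-\sigma(u)$ identifies $Z$ with the vector bundle
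over $V$ defined by the homogeneous version of (\ref{lin}). This gives explicit
homeomorphisms between the spaces $X(A^\pm,\theta)$ for all generic $\theta$.
In the smooth case their existence also follows from \cite[Lemma 2.1]{HP} and
the diffeomorphism $X\cong Y\times\C^d$ in \cite{Ko2}.
\end{remark}

\section{Deletion and contraction}\label{deletion}

It remains to compute the cohomology of $V/T$. We take coefficients in $K$,
where either $K=\Q$, or $K=\Z$ and $A$ is unimodular. In both cases the columns
indexed by any basis form a basis of $K^d$. Let $\C_a$ denote the
representation of $T$ with weight $a$. We need the following properties of
equivariant cohomology $H_T^*(M)=H^*(ET\times_TM;K)$; see \cite{AB,Br}.

\begin{itemize}
\item[(a)] The ring $R=H_T^*(\mathrm{point})$ is the symmetric algebra of
$K^d$, where $a\in\Z^d$ has degree two and is the Euler class of $\C_a$. The
Euler class of a sum is the product of the Euler classes. If $M$ has a nowhere
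zero equivariant map to a representation, then the Euler class of that
representation is zero in $H_T^*(M)$.
\item[(b)] If $T$ acts smoothly on a manifold $M$ with finite stabilizers, then
the natural ring map $H^*(M/T)\to H_T^*(M)$ is an isomorphism over $\Q$. It is
an isomorphism over $\Z$ if the action is free.
\item[(c)] If $M\to\C_a$ is an equivariant submersion with zero set $M'$, then
there is a long exact sequence of $R$-modules, the {\em Gysin sequence},
\[
\cdots\to H_T^{j-2}(M')\xrightarrow{\ \gamma\ }H_T^j(M)
\xrightarrow{\ \mathrm{res}\ }H_T^j(M\setminus M')\to H_T^{j-1}(M')\to\cdots,
\]
in which $\gamma(1)=a\cdot1$.
\end{itemize}

Since $A$ is surjective, $x_i\mapsto a_i$ identifies $K[x_1,\dots,x_n]/\Circ$
with $R$. The support of a point of $V$ contains a basis $I$, so its stabilizer
lies in the kernel of $T\to U(1)^I$. This kernel is finite, and it is trivial
when $A$ is unimodular. Hence (b) applies to $V$ and to each orbit in $V$.

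For the induction we let $I\subseteq E\subseteq[n]$ with $I$ independent, and
we define
\begin{align*}
V(I,E)&=\{\,u\in V:\ I\subseteq\supp(u)\subseteq E\,\},\\
J(I,E)&=\langle\,x_i:i\in I\,\rangle+
\langle\,x^{E\setminus F}:\ I\subseteq F\subseteq E,\ F\text{ not spanning}\,\rangle
\ \subseteq\ R .
\end{align*}
The set $V(I,E)$ is open in $\C^E$. We have $V(\emptyset,[n])=V$, and
$J(\emptyset,[n])$ is the image of $M^*(\A)$ in $R$.

\begin{theorem}\label{ring}
The natural map $R\to H_T^*(V(I,E))$ is surjective with kernel $J(I,E)$.
\end{theorem}

\begin{proof}
Write $W=V(I,E)$ and $J=J(I,E)$. The coordinates $u_i$ with $i\in I$ are
nowhere zero on $W$. So is the projection to $\C^{E\setminus F}$ whenever $F$
is not spanning. By (a) the generators of $J$ vanish in $H_T^*(W)$, and we get
a ring map $\kappa:R/J\to H_T^*(W)$. We show that $\kappa$ is bijective by
induction on $|E\setminus I|$.

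If $E$ is not spanning, then $W$ is empty, and $F=E$ gives $1\in J$. Both rings
are zero.

If $I$ is a basis, then $W=(\C^*)^I\times\C^{E\setminus I}$ retracts
equivariantly onto the single orbit $U(1)^I$, so $H_T^*(W)=K$ by (b). Also
$R/J=R/\langle x_i:i\in I\rangle=K$.

In every other case there is an $e\in E\setminus I$ such that $I\cup e$ is
independent. Let $W',J',\kappa'$ belong to the pair $(I,E\setminus e)$, and let
$W'',J'',\kappa''$ belong to the pair $(I\cup e,E)$. The coordinate
$u_e:W\to\C_{a_e}$ is a submersion with zero set $W'$, and $W\setminus W'=W''$.
Sorting the generators $x^{E\setminus F}$ of $J$ according to whether
$e\notin F$ or $e\in F$, we see that
\[
x_eJ'\subseteq J\qquad\text{and}\qquad J''=J+\langle x_e\rangle .
\]
Therefore the top row of the following diagram is exact:
\begin{equation}\label{diagram}
\begin{array}{ccccccccc}
&&R/J'&\xrightarrow{\ x_e\ }&R/J&\longrightarrow&R/J''&\to&0\\[3pt]
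&&\big\downarrow{\scriptstyle\kappa'}&&\big\downarrow{\scriptstyle\kappa}&&
\big\downarrow{\scriptstyle\kappa''}&&\\[3pt]
0&\to&H_T^*(W')&\xrightarrow{\ \gamma\ }&H_T^*(W)&
\xrightarrow{\ \mathrm{res}\ }&H_T^*(W'')&\to&0 .
\end{array}
\end{equation}
The diagram commutes, because all maps are $R$-linear and $\gamma(1)=x_e\cdot1$.
The maps $\kappa'$ and $\kappa''$ are bijective by induction. In particular
$\mathrm{res}$ is surjective, so the bottom row is exact by (c). Now
$\gamma\kappa'$ is injective, and hence so is the map $x_e$ in the top row.
Both rows are thus short exact sequences, and $\kappa$ is bijective because
$\kappa'$ and $\kappa''$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{retract}, restriction identifies the rings 1, 2 and 3, with any
coefficients. Theorem~\ref{bundle}, property (b) and Theorem~\ref{ring} give,
in this order, the isomorphisms of graded rings
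\[
H^*(X;K)\cong H^*(V/T;K)\cong H_T^*(V)\cong
K[x_1,\dots,x_n]/(M^*(\A)+\Circ).
\]
This identifies 2 with 4. The two descriptions of the core were compared in
Section~\ref{quotients}, and smoothness is Proposition~\ref{smooth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{betti}]
Take $K=\Q$ and let $P(I,E)=\sum_i\dim H_T^{2i}(V(I,E))\,q^i$. We claim that
\[
P(I,E)=\sum_{\substack{I\subseteq F\subseteq E\\ F\text{ spanning}}}
q^{|E\setminus F|}(1-q)^{|F|-d}.
\]
Both sides are $0$ if $E$ is not spanning, and both are $1$ if $I$ is a basis.
Otherwise (\ref{diagram}) gives $P(I,E)=q\,P(I,E\setminus e)+P(I\cup e,E)$, and
the sum obeys the same recursion. This proves the claim. The independent sets
$G$ of the dual matroid are the complements of the spanning sets. Hence
$P(\emptyset,[n])=\sum_Gq^{|G|}(1-q)^{n-d-|G|}$, which is by definition its
$h$-polynomial.
\end{proof}

\begin{remark}
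With real coefficients, the ring $H_T^*(V)$ was computed by De Concini, Procesi
and Vergne \cite[\S3]{DPV}. They use Mayer--Vietoris sequences together with a
formula for intersections of ideals, which they derive from the structure of a
module over the Weyl algebra. No such algebraic input is needed above, because
the injectivity of $x_e$ in (\ref{diagram}) comes out of the induction. The
pattern of the induction is a familiar one: compare deletion and restriction
for complements of hyperplane arrangements \cite{OT}, and deletion and
contraction for power ideals \cite{AP}.
\end{remark}

\section{An example}\label{example}

We illustrate the argument on the minimal resolution of $\C^2/(\Z/3)$, which is
$Y(A,\theta)$ for
\[
A=\begin{pmatrix}1&0&-1\\0&1&-1\end{pmatrix},\qquad\theta=(2,1).
\]
The equation of $Z$ says that $(r_1,r_2,r_3)=(\tau+4,\tau+2,\tau)$ for some
$\tau\in\R$. On $Z_0$ the only monomials left to treat are $z_1z_2z_3$ and
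$w_1w_2w_3$. The homotopy (\ref{second}) for the first pushes the ray
$\tau\geq0$ to its endpoint, and the one for the second does the same to the ray
$\tau\leq-4$. What remains is the core, a pair of projective lines lying over
the segments $[-4,-2]$ and $[-2,0]$.

The set $V\subseteq\C^3$ consists of the points with at most one zero
coordinate. Take $e=3$. Then $W'=(\C^*)^2$ has equivariant cohomology $\Z$, and
$W''=(\C^2\setminus0)\times\C^*$ has equivariant cohomology
$\Z[x_1]/\langle x_1^2\rangle$. By (\ref{diagram}), the classes $x_3$, $1$ and
$x_1$ form a $\Z$-basis of
\[
H^*(Y;\Z)=\Z[x_1,x_2,x_3]/
\langle\,x_1x_2,\ x_1x_3,\ x_2x_3,\ x_1+x_2+x_3\,\rangle .
\]

\end{document}
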